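\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Size and Temperature Dependence of Nucleation-Limited\\
Island Electromigration on FCC(001) Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The drift of a monolayer island of $N$ atoms in a weak electromigration field is studied analytically. The model describes edge diffusion with a barrier against corner rounding, as on Cu(001). A closed formula for the drift velocity is obtained in terms of integer partitions. Upper and lower bounds are proved that hold uniformly in size and temperature, for large $N$ up to $\exp(2\alpha J/k_BT)$, where $J$ is the bond energy and $\alpha<1/3$. Once $N$ exceeds about $(J/k_BT)^4$, the bounds agree up to a constant factor. The velocity is then proportional to $N$, in contrast to the continuum law $N^{-1/2}$. For smaller islands the bounds agree up to a factor of order $J/k_BT$, except at one family of sizes, which is treated separately. For nearest neighbor interactions, the low temperature activation energy is found for every large size and the order of the prefactor for almost all of them. The exceptional family has an activation energy that does not contain the corner rounding barrier.
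\end{abstract}

\maketitle

\section{Introduction}

A current flowing through a metal pushes the atoms that diffuse on its surface. The resulting mass transport, known as electromigration (EM), limits the lifetime of narrow conducting lines \cite{Ho}. A simple object on which it can be studied is an island of monolayer height, whose drift can be followed with a scanning tunneling microscope \cite{Tao}. On Cu(001) such islands move mainly by the diffusion of atoms along their edges \cite{Pai}. For this mechanism, continuum theory gives an island of $N$ atoms a diffusion coefficient $D\propto N^{-3/2}$ \cite{Khare} and a drift velocity $v\propto N^{-1/2}$ \cite{PLE}. Crystal anisotropy adds oscillatory modes of motion \cite{Kuhn,Rusanen}.

At the atomic scale the problem was studied by Mehl, Biham, Millo and Karimi \cite{Mehl}. From energy considerations and kinetic Monte Carlo simulations they arrived at the law
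\begin{equation}
v=A\,\frac{\Delta}{k_BT}\,\nu\, e^{-Q/k_BT},
\label{eq:old}
\end{equation}
where $\Delta$ is the bias per hop and $\nu$ is the attempt rate. They identified $Q$ with the barrier for the escape of one atom from a corner. They expected $A$ to decrease with $N$, but left its form open.

Work on unbiased islands has shown that the slow step is often the nucleation of a new row on a facet \cite{Mills,Jensen,Combe}. Without a corner rounding barrier, a scaling argument then gives $D\propto N^{-1/2}$ \cite{Jensen}. With such a barrier, simulated relaxation times depend on size more weakly still \cite{LiuEvans}. The most detailed picture is due to Lai, Liu and Evans \cite{LLE,LLE2}. They found that $D$ oscillates with $N$. If $N_p$ is a perfect size, $m^2$ or $m(m+1)$, then the sizes $N_p+1$ and $N_p+2$ are fast, while $N_p+3,N_p+4,\dots$ are limited by nucleation. The branches merge as $N$ grows. These authors interpreted their simulations by counting low energy shapes. Magic sizes also appear in numerical studies of driven islands \cite{Kauttonen}. On the rigorous side, Gois and Landim \cite{Gois} treated a perfect square under Kawasaki dynamics and bounded its time scale within powers of its size. To our knowledge, no formula for $v$ with a controlled error has been given across this range of sizes and temperatures.

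In this paper we derive such a formula, Eq.~(\ref{eq:V}), and bound its error from both sides. It replaces $A$ and $Q$ in Eq.~(\ref{eq:old}) by explicit sums over integer partitions. The nucleation picture and the counting of shapes come from the work cited above. The new elements are the formula, the proofs, and the resulting laws (\ref{eq:linear}) and (\ref{eq:Q})--(\ref{eq:Aslow}).

Section II defines the model. The bounds are proved in Sec.~III. The dependence on size and temperature is extracted in Sec.~IV and discussed in Sec.~V.

\section{Model and Assumptions}

An island is a set of $N$ sites of the square lattice, connected by nearest neighbor (NN) bonds. It may have any shape, and may contain holes. An atom can move to a vacant site if the other $N-1$ atoms are connected. We call these atoms the background $\zeta$ of the move. There are two kinds of moves.

In a {\it slide}, the atom hops to a NN site along two adjacent atoms of $\zeta$, one beside its initial site and one beside its final site. In a {\it turn}, it hops to a next-nearest neighbor (NNN) site around a corner. Of the two sites adjacent to both ends of a turn, one must be occupied and the other vacant. These moves connect any two islands of the same size \cite{Dumitrescu,Akitaya}.

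The rate of a move is $\nu e^{-\beta E_B}$, with $\beta=1/k_BT$. If the atom starts with $m_1$ NN bonds and $m_2$ NNN bonds, then
\begin{equation}
E_B=E_0+J(m_1-2)+Km_2+
\begin{cases}0&\text{(slide)},\\ \delta&\text{(turn)}.\end{cases}
\label{eq:barrier}
\end{equation}
The field multiplies the rate by $e^{\beta\Delta\,dx}$, where $dx$ is the displacement of the atom along the $x$ axis. By $v$ we mean the velocity in lattice sites per second, to first order in $\Delta>0$.

For Cu(001) one has $E_0=0.49$ eV, $J=0.27$ eV, $K=0.027$ eV and $\delta=J$. Equation (\ref{eq:barrier}) then reproduces the model barriers of Refs.~\cite{Biham,Mehl} whenever only one side of the hopping path is occupied. For example, it gives 0.27 eV for an edge hop, 0.54 eV for leaving a kink and 0.79 eV for leaving a corner. In those papers a turn consists of two hops over saddles of equal height, which changes its rate by a factor of two. For dense moves, with atoms on both sides of the path, we keep Eq.~(\ref{eq:barrier}), although it gives higher barriers than Ref.~\cite{Mehl}. For $K=0$ the model is essentially that of Ref.~\cite{LLE}.

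\section{Atomic Analysis of Island Drift}

\subsection{The Network of Shapes}

To a connected cluster with $M$ atoms, $B_1$ NN bonds and $B_2$ NNN bonds we assign the weight
\begin{equation}
w=\exp[\beta J(B_1-2M)+\beta K(B_2-2M)].
\end{equation}
In all sums, clusters or moves that differ by a translation are counted once. Let $Z$ be the total weight of the islands. At $\Delta=0$, the weight of an island times the rate of a move is
\begin{equation}
G=\Gamma w(\zeta)\ \text{(turn)},\qquad
G=\Gamma e^{\beta\delta}w(\zeta)\ \text{(slide)},
\end{equation}
with $\Gamma=\nu e^{-\beta(E_0+2K+\delta)}$. The reverse move has the same $G$, which we regard as a conductance.

Consider functions $F$ of the island that increase by one under a unit shift along $x$ and are unchanged by shifts along $y$. Let $\nabla F$ be the change of $F$ in a move. Then \cite{Spohn}
\begin{equation}
v=2\beta\Delta ND,\qquad ZD=\min_F\sum G\,(\nabla F)^2,
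\label{eq:var}
\end{equation}
where a move and its reverse are counted once. Indeed, the minimizer differs from the center of mass $x_c$ by a bounded function, so $v$ is its mean rate of change. At $\Delta=0$ this rate vanishes in every configuration. To first order, therefore, $Zv=2\beta\Delta N\sum G\,\nabla x_c\nabla F$. By minimality, $x_c$ can be replaced here by $F$.

\subsection{Physical Conditions}

We write
\begin{equation}
\begin{split}
&L=\sqrt N,\qquad z=e^{\beta K},\qquad b=\beta(J+2K),\\
&\epsilon=e^{-b},\qquad \mu=\epsilon e^{\beta\delta}.
\end{split}
\end{equation}
We fix $0<\alpha<1/3$ and $z_0$, and assume throughout that
\begin{equation}
\begin{split}
&N\ge N_0,\qquad 1\le z\le z_0,\\
&L\le\epsilon^{-\alpha},\qquad L\le e^{\beta\delta}\le1/\epsilon .
\end{split}
\label{eq:range}
\end{equation}
For copper above 200 K one has $z<5$, and the conditions on $\delta$ follow from the others.

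The threshold $N_0$ and the positive constants $c$ and $C$ depend only on $\alpha$ and $z_0$. The values of $c$ and $C$ may change from line to line. We write $f\asymp g$ if $c\le f/g\le C$. Terms denoted by $o(1)$ are uniformly small when $N_0$ is large. We also fix $0<\gamma<1/10$ with $(1+\gamma)\alpha<1/3-\gamma$. Note that $\epsilon$ is small and $L^3\epsilon\le1$.

\subsection{Convex Clusters}

A cluster is convex if each of its rows and columns is a single segment. It is obtained from its $W\times H$ bounding box by removing a Young diagram from each corner. The number of kinks in a diagram is its number of distinct row lengths, which equals its number of distinct column lengths. Counting bonds gives
\begin{equation}
w=z^2\epsilon^{W+H}\omega,\qquad \omega=z^{\text{number of kinks}}.
\end{equation}
Let $p(n)$ be the sum of $\omega$ over all quadruples of diagrams with $n$ sites in total, and let $p(n)=0$ for $n<0$. Thus
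\begin{equation}
\sum_n p(n)x^n=\prod_{j\ge1}\left[\frac{1+(z-1)x^j}{1-x^j}\right]^4 .
\label{eq:gen}
\end{equation}
For a cluster of $M$ atoms we define
\begin{equation}
S(M)=\sum_{W,H\ge1}\epsilon^{W+H}p(WH-M).
\end{equation}
Lengthening the longest row of one diagram does not reduce $\omega$. Hence $p$ is nondecreasing and $S$ is nonincreasing.

The growth of $p$ is given by
\begin{equation}
p(n)\asymp\frac{e^{2a\sqrt n}}{(n+1)^{7/4}},\qquad
a^2=\frac{2\pi^2}{3}-4\,{\rm Li}_2(1-z).
\label{eq:p}
\end{equation}
For $z=1$ this is classical \cite{Meinardus}. For general $z$ put $x=e^{-\tau}$ with $\tau=a/\sqrt n$. By Euler--Maclaurin summation the product (\ref{eq:gen}) is $\asymp\tau^2e^{a^2/\tau}$. After normalization, its numerator and its inverse denominator generate two independent random integers. Their means add up to $n+O(1/\tau)$, and their variances are $O(\tau^{-3})$. By the case $z=1$, the second integer takes each value with probability at most $C\tau^{3/2}$. This order is attained within any fixed multiple of $\tau^{-3/2}$ from its mean. Chebyshev's inequality for the first integer now shows that the sum equals $n$ with probability $\asymp\tau^{3/2}$. This gives Eq.~(\ref{eq:p}).

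Set $\ell=\ell(n)=\lceil\sqrt{n+1}/a\rceil$. Equation (\ref{eq:p}) and the concavity of the square root imply, for $n,d\ge0$,
\begin{equation}
p(n-d)\le Ce^{-d/\ell}p(n),\quad p(n+d)\le Ce^{Cd/\ell}p(n).
\label{eq:ratio}
\end{equation}

Next we locate the boxes that dominate $S(M)$, for $N-10L\le M\le N$. Write $W+H=2\sqrt M+\sigma$. Then $WH-M\le n_\sigma\equiv\sqrt M\sigma+\sigma^2/4$, with equality within $1/4$ for the box closest to a square. Up to powers of $W+H$, the weight of a given $\sigma$ is thus proportional to $\exp(-b\sigma+2a\sqrt{n_\sigma})$. The exponent has slope $-b+a\sqrt{1+M/n_\sigma}$, which is below $-cb$ for $\sigma\ge(1+\gamma)a^2L/b^2$. Consequently, for any $\sigma_0\ge(1+\gamma)^2a^2L/b^2$,
\begin{equation}
\text{fraction of $S(M)$ with $\sigma>\sigma_0$}\ \le\ \epsilon^{c\sigma_0-C}.
\label{eq:tail}
\end{equation}

We call a box {\it good} if it can hold $M$ atoms and $\sigma\le(1+\gamma)^2a^2\alpha^2L/\ln^2L$. Since $b\ge\alpha^{-1}\ln L$, the other boxes carry a fraction of $S(M)$ smaller than any fixed power of $\epsilon$. A good box has $W,H=L[1+o(1)]$ and $\ell=o(L)$. By the choice of $\gamma$ it also satisfies
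\begin{equation}
e^{-(1/3-\gamma)L/\ell}\le 1/L .
\label{eq:good}
\end{equation}
This remains true when one row is added to the box. Comparing each good box with the enlarged one by Eq.~(\ref{eq:ratio}), we obtain
\begin{equation}
L^3\epsilon\,S(M-m)\le CS(M),\qquad 0\le m\le2\gamma L,
\label{eq:key}
\end{equation}
as long as $M-m$ stays in the range above.

A quadruple is called {\it regular} if none of its rows or columns is longer than $(1/3-\gamma)L$. The quadruples with a row or column of length $j$ weigh at most $8z\,p(n-j)$. In a good box the irregular ones therefore weigh at most $C(\ell/L)p(n)\le p(n)/2$. Every regular quadruple defines a convex cluster, so $Z\ge cS(N)$.

\subsection{Nonconvex Clusters}

Let $h=2M-B_1$ be half the perimeter of a cluster with $M\le N$ atoms. Then $w\le(C\epsilon)^h$ and $h\le N+1$. The boundary consists of at most $h/2$ closed contours, so there are at most $(Ch)^h$ such clusters. Their total weight is at most $(CN\epsilon)^h\le\epsilon^{h/4}$. Since $S(N)\ge\epsilon^{2L+1}$, clusters with $h>9L$ are negligible even after multiplication by a fixed power of $1/\epsilon$. We discard them from now on.

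Write $h=W+H+q$. The excess $q$ is the number of segments in all rows and columns, minus $W+H$. It vanishes only for convex clusters. If $q>0$, there is a vacant run in a row or column, with atoms at both ends, one of whose flanks is fully occupied. To find it, start from any vacant run between two atoms and close it into a loop through the cluster. Then move line by line through vacant sites into the enclosed region, until a full flank is met.

Filling this run lowers $q$ by some $i\ge1$, where $i-1$ is the number of atoms on the other flank. The weight before filling is at most $(C\epsilon)^i$ times the weight after it. Given the filled cluster, the run has at most $CL$ possible lengths. It has at most $CL$ positions if $i=1$, because it then lies on the boundary, and at most $CL^2$ otherwise. Repeated filling ends in a convex cluster with at least $M$ atoms. Fixing the lengths of the runs first, and using the monotonicity of $S$, we find
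\begin{equation}
\sum_{\text{excess }q}w\le C(CL^2\epsilon)^qS(M).
\label{eq:W1}
\end{equation}
As $L^2\epsilon$ is small, it follows that $Z\asymp S(N)$.

We also need the weight of clusters whose rightmost column has at most $\lambda$ atoms. Fix the number of these atoms, the length of each run, and whether the run lies in that column. The final convex cluster consists of a convex part with a known number of atoms, at least $M-\lambda$, and a last column of known length. This column has at most $CL$ positions and contributes a factor of at most $C\epsilon$. Hence
\begin{equation}
\sum_{\substack{\text{excess }q\\ \text{short last column}}}w
\le C(CL^2\epsilon)^q\,L\epsilon\lambda\,S(M-\lambda).
\label{eq:W2}
\end{equation}

\subsection{Drift Paths}

We bound $D$ from below by Thomson's principle, using a flow made of random paths \cite{Lyons}. Fix a good box with $n=WH-N+2\ge0$ and a regular quadruple $\xi$ of $n$ sites. They describe a core of $N-2$ atoms. Each path starts from this core with a dimer on its right facet, and ends in the same configuration shifted by one site.

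Widen the box by one column on the right. Let $[u_1,u_2;u_3,u_4]$ be the shape obtained by inserting extra columns of these lengths into the upper left, lower left, upper right and lower right diagrams of $\xi$. Each column is placed according to its length. Changing one $u_i$ by one adds or removes a single atom. Draw $y_1$ and $y_2$ independently and uniformly from the integers between $H/3$ and $(1/3+\gamma/4)H$, and set $y_3=H-2-y_1-y_2$. All three exceed $(1/3-\gamma)L$ by at least $cL$.

Bringing the first atoms of the new column from the rear would cost too many turns. We borrow them from the front corner, by inserting short rows into the upper right diagram. The rows come in blocks $s=1,2,\dots$. Block $s$ has $\lceil\ell/j_s\rceil$ rows of length $j_s$, and the $j_s$ are drawn independently and uniformly from $s^3\le j_s<(s+1)^3$. Each row is grown one site at a time. Let $\rho_k$ denote the rows after $k$ sites. For $k\le H$ there are $O(L^{1/4})$ blocks, so both the number and the lengths of the rows are $o(L)$. The rows are inserted before the column $u_3$, which remains the longest column of its diagram.

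The path starts at $[0,0;y_1,y_2+y_3]$. Its first five stages end at the following shapes:
\begin{equation}
\begin{array}{cll}
1: & [0,0;y_1,y_3] & \text{with $\rho_{y_2}$, upper right},\\
2: & [y_2,0;y_1,y_3], & \\
3: & [y_2,y_3;y_1,0], & \\
4: & [y_2,y_3;0,0] & \text{with $\rho_{y_1}$, upper left},\\
5: & [y_2,y_1+y_3;0,0]. &
\end{array}
\end{equation}
In stages 2 and 5 the rows are removed in reverse order. The last shape is the shifted core with a dimer on its left facet. In stage 6 the two atoms are carried, one after the other, to the original height on the right facet. Stages 4 and 5 are the time reversed mirror images of stages 2 and 1, with $y_1$ and $y_2$ exchanged.

In every step one atom is removed, carried along the edge of the background, and deposited. Each diagram is narrower than half the box, and the two diagrams on the same vertical side never meet. The backgrounds are therefore convex, with bounding box $(W+1)\times H$. We measure conductances in units of $\Gamma\epsilon^{W+H+1}$. A step that passes $m$ corners then has resistance $\sum1/G\le C(1+m)/\omega(\zeta)$. Its $O(L)$ slides are included here, since $L\le e^{\beta\delta}$.

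Give each path the weight $\omega(\xi)$ times its probability. The total weight is $\Phi\ge p(n)/2$. Let $\phi$ be the total weight of the passages through a given move. Every path raises $F$ by one, so the Cauchy--Schwarz inequality gives
\begin{equation}
\sum G(\nabla F)^2\ge\frac{\Phi^2}{\sum\phi^2/G}\ge\frac{c\,p(n)^2}{R_1+\dots+R_6}.
\label{eq:thomson}
\end{equation}
Only backgrounds with the given bounding box enter these sums. For each stage we have put
\begin{equation}
R_i=\sum_\zeta(1+m_\zeta)\,\phi_\zeta^2/\omega(\zeta),
\end{equation}
where $\phi_\zeta$ is the total weight of the steps with background $\zeta$, and $m_\zeta$ is the largest number of corners that they pass.

The square $\phi_\zeta^2$ counts pairs of paths that meet at $\zeta$. Some inserted columns can be read off from $\zeta$ as the longest in their diagrams. They are common to both paths, and we remove them, which does not increase $\omega(\zeta)$. Let $\pi$ and $\pi'$ be the remaining insertions of the two paths. They have equal size, and in each corner they consist only of rows or only of columns. Let $d=|\pi'\setminus\pi|$ be the number of sites in the rows and columns of $\pi'$ that are not matched in $\pi$.

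If $\xi+\pi=\xi'+\pi'=\zeta$, the rows or columns common to $\xi$ and $\xi'$ form a quadruple $\xi_0$ of $n-d$ sites. This quadruple determines $\zeta$. Checking each length separately gives $\omega(\xi)\omega(\xi')\le\omega(\zeta)\omega(\xi_0)$. For fixed $\pi$ and $\pi'$, therefore,
\begin{equation}
\sum_\zeta\frac{\omega(\xi)\omega(\xi')}{\omega(\zeta)}\le p(n-d)\le Cp(n)e^{-d/\ell}.
\label{eq:overlap}
\end{equation}

Consider now two independent sequences of rows, $\rho$ and $\rho'$. A complete block of $\rho'_k$ with $j'_s\ne j_s$ contributes at least $\ell$ to $|\rho'_k\setminus\rho_{k_1}|$, for any $k_1$. The only exception is one block whose length may match the unfinished row of $\rho_{k_1}$. The probability that $j'_s=j_s$ is less than $1/(3s^2)$. The first $s$ blocks hold at most $s\ell+8s^4$ sites, so at least $\min(k/\ell,k^{1/5}/2)-2$ blocks of $\rho'_k$ are complete. Each of them gives a factor of at most $e^{-1}+1/(3s^2)$ on average. Thus
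\begin{equation}
\left\langle e^{-|\rho'_k\setminus\rho_{k_1}|/\ell}\right\rangle\le Cf(k),\quad
f(k)=e^{-k/\ell}+e^{-k^{1/5}/2}.
\label{eq:f}
\end{equation}

We can now estimate the stages. In stage 1 the last column of $\zeta$ reveals $y_1$ and the step number $k$. Two paths share $y_1$ with probability at most $C/L$. No row of $\rho_k$ is longer than $(k/\ell+2)^3$, which bounds $m_\zeta$ up to a constant. Hence
\begin{equation}
R_1\le\frac{Cp(n)}{L}\sum_k(k/\ell+2)^3f(k)\le Cp(n)\frac{\ell}{L}.
\end{equation}

In stage 2 the background reveals both $y_1$ and $y_2$, which gives a factor $C/L^2$. It contains the rows $\rho_k$ and a left column of length $y_2+1-k$. It has at most $C\sqrt{n+L}$ corners. Pairs of steps with equal $k$ contribute $\sum_kf(k)\le C\ell$. For unequal values the left columns are unmatched too, and each pair contributes at most
\begin{equation}
\begin{split}
&Ce^{-(y_2+1-k)/\ell}f(k)\le C\theta,\\
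&\theta=e^{-(1/3-\gamma)L/\ell}+e^{-cL^{1/5}}.
\end{split}
\end{equation}
To see this, treat $k\le\gamma L/2$ and $k>\gamma L/2$ separately. We obtain
\begin{equation}
R_2\le Cp(n)\frac{\sqrt{n+L}}{L^2}\,(\ell+L^2\theta)\le Cp(n)\frac{\ell}{L}.
\end{equation}
If $\ell\ge\sqrt L$, the last step follows from Eq.~(\ref{eq:good}). Otherwise $\theta$ is smaller than any fixed power of $1/L$.

In stage 3 the background again reveals $y_1$ and $y_2$, and it has at most $C\ell$ corners. Two different steps have $d=y_3+1$. Therefore
\begin{equation}
R_3\le Cp(n)\frac{\ell}{L^2}\,(L+L^2\theta)\le Cp(n)\frac{\ell}{L}.
\end{equation}
Stages 4 and 5 obey the same bounds by symmetry. In stage 6 the background is the core with one extra atom. It reveals $\xi$ and one of $y_1,y_2$, so $R_6\le Cp(n)\ell/L$ as well.

Different boxes use different backgrounds, so their contributions (\ref{eq:thomson}) add. The boxes that are not good are negligible by Eq.~(\ref{eq:tail}). Restoring the units, we conclude that
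\begin{equation}
ZD\ge c\,\Gamma\epsilon L\sum_{W,H}\epsilon^{W+H}\frac{p(n)}{\sqrt{n+1}},
\label{eq:lower}
\end{equation}
where $n=WH-N+2$ and only $n\ge0$ contributes.

\subsection{The Rate Limiting Moves}

For the upper bound we insert a trial function into Eq.~(\ref{eq:var}). It must be almost unaffected by slides, whose conductance exceeds that of turns by $e^{\beta\delta}=\mu/\epsilon$.

Call an atom {\it supported} if its left NN site is occupied. Let $X$ be the rightmost column with at least two supported atoms. The atoms beyond $X$, if there are any, form a tree attached by a single bond. We call it the tail. An unsupported atom in column $X$ is called an overhang, unless it lies between two supported atoms of the same vertical segment. The tail and the overhangs are the {\it loose} atoms, and the rest of the cluster is its {\it body}. Let $k\ge2$ be the number of body atoms in column $X$. For an integer $1\le\lambda\le\gamma L$ we take
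\begin{equation}
F=X+\min\{1,(k-1)/\lambda\}.
\end{equation}
If no column qualifies as $X$, let $F$ be the position of the rightmost column. This happens only for trees, whose backgrounds have already been discarded.

We sum over backgrounds. From now on $X$ and $k$ refer to $\zeta$, $t$ is its number of loose atoms, and $q$ is the excess of its body. The loose atoms can be removed one at a time, each with a single bond. Each of them therefore brings a factor of at most $C\epsilon$. The root of the tail has at most $CL$ positions, and a tail of $t_1$ atoms has at most $C^{t_1}$ shapes. An overhang is attached to the end of a segment and has at most $2(1+q)$ positions. Thus the loose atoms bring only one factor of $L$ in all. A single loose atom that sits at the end of a segment brings none, and we then call it pinned.

A move can change $F$ only if it takes place near a loose atom or near the end of a vertical segment in column $X-1$ or $X$. There are at most $C(1+t+q)$ such moves, and each changes $F$ by at most $t+2$. Since $L^2\epsilon$ is small, these factors affect only the constants in the sums over $q$ and $t$. By Eq.~(\ref{eq:W2}), the bodies with $k\le\lambda$ weigh at most a constant times
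\begin{equation}
U_t=L\epsilon\lambda\,S(N-1-t-\lambda).
\end{equation}
We list the contributions to $\Gamma^{-1}\sum G(\nabla F)^2$, omitting constants.

(i) $t=0$. The moving atom cannot change $X$. It raises $k$ by one if it is in column $X$ and is either supported or between two atoms of that column. So $F$ changes only if $k\le\lambda$, and then by $1/\lambda$. The turns contribute $U_0/\lambda^2$.

A vertical slide in column $X$ is supported at both ends, and a slide to column $X+1$ needs a tail. The only slide that changes $F$ is thus between $(X,y)$ and $(X-1,y)$, with the four sites above and below occupied. Filling this notch gives a factor $CL\epsilon$, including the choice of $y$. If $(X-2,y)$ is occupied, there is another factor $C\epsilon$. If not, row $y$ is left with two segments, which gives $CL^2\epsilon$. The notch slides contribute at most $\epsilon^{-1}L^3\epsilon^2U_0/\lambda^2\le U_0/\lambda^2$.

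(ii) $t=1$ and $k\le\lambda$. Suppose first that the loose atom is in column $X+1$. If the moving atom is supported in that column, it can only slide vertically and remains supported. No slide therefore changes $X$. Apart from the notch, a slide can change $k$ only by going from column $X$ to column $X+1$, or back, alongside the loose atom. That atom is then pinned. An overhang is always pinned, and it leaves $X$ unchanged too. In both cases $|\nabla F|\le2/\lambda$, and the slides contribute $\mu U_1/\lambda^2$. The turns and the notch slides contribute at most $L\epsilon U_1$.

(iii) $t=1$ or $2$, and $k>\lambda$. Here $F$ changes only if $X$ does. The new column is $X+1$ and has at most three atoms, so $|\nabla F|\le2/\lambda$. For $t=1$ only turns contribute, as in (ii). By Eq.~(\ref{eq:W1}) the total is $L\epsilon\,[S(N-2)+\mu S(N-3)]/\lambda^2$.

(iv) In the remaining cases we bound the conductance of every move by $\Gamma w(\zeta)/\epsilon$. The backgrounds with $t\ge2$ and $k\le\lambda$ give $L\epsilon U_2$. Those with $t\ge3$ give $L\epsilon^2S(N-4)$.

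For $t<\gamma L-1$, Eq.~(\ref{eq:key}) bounds the last term of (ii) and all terms of (iv) by $C\epsilon S(N)$. Larger values $t\le9L$ are negligible, since iterating Eq.~(\ref{eq:key}) costs only a fixed power of $1/\epsilon$. Collecting the terms, we obtain
\begin{equation}
ZD\le C\,\Gamma\epsilon\frac{L}{\lambda}\left[S(N-1-\lambda)+\mu S(N-2-\lambda)\right].
\label{eq:upper}
\end{equation}

\subsection{The Drift Velocity}

We now combine Eqs.~(\ref{eq:var}), (\ref{eq:lower}) and (\ref{eq:upper}) with $Z\asymp S(N)$. With $n=WH-N+2$, define
\begin{equation}
V=\beta\Delta\,\Gamma\epsilon N^{3/2}\,
\frac{\sum_{W,H}\epsilon^{W+H}p(n)/\sqrt{n+1}}
{\sum_{W,H}\epsilon^{W+H}p(n-2)} .
\label{eq:V}
\end{equation}
Under the conditions (\ref{eq:range}), and for every integer $1\le\lambda\le\gamma L$, we have proved that
\begin{align}
v&\ge cV,\label{eq:vlow}\\
v&\le C\beta\Delta\,\Gamma\epsilon N^{3/2}\,
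\frac{S(N-1-\lambda)+\mu S(N-2-\lambda)}{\lambda\,S(N)} .
\label{eq:vup}
\end{align}
In Eq.~(\ref{eq:V}), $\Gamma$ sets the rate at which a kink atom rounds a corner, and $\epsilon$ is the cost of a new column. The ratio of the sums measures how easily the island gives up two atoms. The factor $1/\sqrt{n+1}$ accounts for the growth of the new column to a length at which it is unlikely to dissolve.

\section{Results}

\subsection{Dependence of the Drift Velocity on Island Size}

Apply Eq.~(\ref{eq:tail}) with $\sigma_0=C(1+L/b^2)$. It shows that at least half of $S(N-2)$ comes from boxes with $n\le C(L+L^2/b^2)$. Therefore
\begin{equation}
V\ge c\,\frac{\beta\Delta\,\Gamma\epsilon N^{3/2}}{\sqrt L+L/b}\,\frac{S(N-2)}{S(N)}.
\label{eq:Vlow}
\end{equation}

Consider first $L\ge b^2$, and choose $\lambda=\lfloor L/b\rfloor$. We claim that $S(N-2-\lambda)\le CS(N)$. Take a box that is good for $N-2-\lambda$ atoms, and put $m=WH-N$. If $m\ge L^2/b^2$, Eq.~(\ref{eq:ratio}) gives $p(m+2+\lambda)\le Cp(m)$. Otherwise $\ell(m+W)\le0.6L/b$, because $a>2.56$. Equation (\ref{eq:ratio}) then gives $p(m+2+\lambda)\le C\epsilon\,p(m+W)$, which refers to the box with one more row. Summing over the boxes proves the claim. The bounds (\ref{eq:vlow}) and (\ref{eq:vup}) now match:
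\begin{equation}
v\asymp V\asymp b\,N\,\frac{\Delta}{k_BT}\,\nu\,e^{-\beta(E_0+J+4K+\delta)}
\label{eq:linear}
\end{equation}
for $b^4\le N\le e^{2\alpha b}$. In this range the diffusion coefficient is independent of size up to a constant factor. The velocity grows in proportion to $N$, and any oscillation with size is bounded.

For $L<b^2$ choose $\lambda=1$. If $N-3$ is not a perfect size, the smallest possible $W+H$ is the same for $N-3$ and for $N-2$ atoms. At most two boxes of each perimeter have area $N-3$. Together with Eq.~(\ref{eq:ratio}), this gives $S(N-3)\le CS(N-2)$. Hence
\begin{equation}
cV\le v\le C\sqrt L\,V\le CbV,\qquad N\ne N_p+3 .
\end{equation}
Equation (\ref{eq:V}) thus describes the oscillations at smaller sizes to within a factor of order $b$.

The oscillations fade when boxes of nonminimal perimeter start to dominate $S$, that is, roughly when $\epsilon\,p(L)$ reaches one. As an illustration, take $K=0$, $J=0.27$ eV and $T=300$ K. Then $1/\epsilon\approx3.4\times10^4$, while $p(12)=35693$. This places the change near $N=150$, in line with the merging sizes of order $10^2$ found in Ref.~\cite{LLE}.

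\subsection{Drift Velocity at Low Temperatures}

We now set $K=0$ and $0<\delta\le J$, and let $T\to0$ at fixed $N\ge N_0$. Write $N=N_p+j$, where $N_p$ is the largest perfect size below $N$. Let $r\ge0$ be the number of atoms needed to reach the next perfect size. Only boxes of minimal perimeter survive in each sum. In $S(N)$ they have $r-i^2$ or $r-i(i+1)$ vacancies, with $i=0,1,\dots$. By Eq.~(\ref{eq:ratio}), their values of $p$ add up to $\asymp(r+1)^{1/4}p(r)$.

The minimal $W+H$ drops by one when the size falls to $N_p$. Hence $S(N-2)/S(N)$ is of order $1/\epsilon$ for $j=1,2$, and of order one otherwise. The activation energy in Eq.~(\ref{eq:old}) is
\begin{equation}
Q=\begin{cases}
E_0+\delta, & j=1,2,\\
E_0+J, & j=3,\\
E_0+J+\delta, & j\ge4 .
\end{cases}
\label{eq:Q}
\end{equation}
The first and last lines follow from Eqs.~(\ref{eq:vlow}) and (\ref{eq:vup}) with $\lambda=1$. They establish the two branches proposed in Ref.~\cite{LLE}. The middle line is proved below.

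The bounds also fix the prefactor. For $j=1,2$ they match with $\lambda=1$, and $r=L+O(1)$. Equation (\ref{eq:p}) gives
\begin{equation}
A\asymp N^{9/4}\exp\left(-\pi\sqrt{8/3}\,N^{1/4}\right).
\label{eq:Afast}
\end{equation}
For $j\ge N^{1/4}+4$, which covers all but a vanishing fraction of sizes, take $\lambda=\lceil\sqrt{r+1}/2\rceil$. Removing $\lambda+2$ atoms does not lower the minimal perimeter, so $S(N-2-\lambda)\asymp S(N)$. The bounds match again, and
\begin{equation}
A\asymp N^{3/2}/\sqrt{r+1}.
\label{eq:Aslow}
\end{equation}
In particular $A\asymp N^{3/2}$ for perfect islands. On the slow branch they are the fastest islands of their period, since they have the most entropy to gain from a new row.

It remains to treat $j=3$. The second term of Eq.~(\ref{eq:vup}), with $\lambda=1$, gives $Q\ge E_0+J$. For the converse we exhibit one path. Let $h_0$ be the minimal half perimeter of the island. It suffices to use turns whose backgrounds have $h\le h_0$ and slides whose backgrounds have $h\le h_0+1$. All of these have $G\ge\Gamma\mu\epsilon^{h_0}$, and $\Gamma\mu=\nu e^{-\beta(E_0+J)}$.

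Start from the perfect rectangle with three atoms in a row on its right side. Move atoms from the left column to this row until only three remain on the left. The backgrounds have $h=h_0$, and the rectangle has now been shifted. The three atoms must still be taken around two corners. At each corner, the first and the last of them can turn while the other two form a dimer, so that again $h=h_0$.

The second atom can pass the corner by slides alone. Let the corner atom of the rectangle be at $(0,0)$. Let atoms 1 and 2 be on the top side, with atom 1 nearer the corner, and let atom 3 be on the right side. Slide atom 3 to $(1,0)$, atom 1 to $(1,1)$, and atom 2 to $(0,1)$. Then slide atom 3 to $(1,-1)$ and atom 1 down to $(1,0)$. Every background is connected and has $h\le h_0+1$. This completes the proof of Eq.~(\ref{eq:Q}).

The sizes $N_p+3$ thus have a separate activation energy, although Ref.~\cite{LLE} places them on the nucleation-limited branch. By Eq.~(\ref{eq:vup}) their prefactor is at most of the order (\ref{eq:Afast}), so the difference appears only at sufficiently low temperatures.

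\section{Discussion and Summary}

We have obtained the size and temperature dependence of the drift velocity of a faceted island. It is given by Eq.~(\ref{eq:V}), with the bounds (\ref{eq:vlow}) and (\ref{eq:vup}). For most sizes the rate is set by the survival of a new column, and its activation energy exceeds that of a corner escape by about one bond energy. With $E_0=0.49$ eV, $J=\delta=0.27$ eV and $K$ neglected, Eq.~(\ref{eq:Q}) gives 0.76 eV for $j\le3$ and 1.03 eV otherwise. The prefactor in Eq.~(\ref{eq:old}) does not decrease in general. It falls as a stretched exponential for the fast sizes, and it grows as $N$ in the range of Eq.~(\ref{eq:linear}).

The growth cannot continue indefinitely. A rough estimate, in which mass crosses about $L/b$ kinks in series, gives $D\sim\Gamma b/L^3$ in the continuum regime. This meets Eq.~(\ref{eq:linear}) at $N\sim\epsilon^{-2/3}$, the edge of the range (\ref{eq:range}). We therefore expect the velocity to be largest there, but we have not proved it. For copper, $\epsilon^{-2/3}$ is about 4000 at 300 K and about 500 at 400 K.

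The results have several limits. The constants and $N_0$ have not been evaluated, so the bounds give scaling laws and not numerical values for a particular island. Lowering the saddles of the dense moves can only increase $D$ in Eq.~(\ref{eq:var}). The lower bound survives such a change, but the upper bound has been proved only for Eq.~(\ref{eq:barrier}). Voids, which can move without rounding corners \cite{Pits}, require a separate analysis.

The simulations of Ref.~\cite{Mehl} gave $Q=0.78$ eV for a $10\times10$ island, and a velocity that decreases with size. They lie outside the scope of our bounds. They used embedded atom barriers, with inexpensive dense moves. In the Arrhenius runs the work done by the field per island displacement, $2N\Delta=0.6$ eV, was also much larger than $k_BT$. A direct test of Eq.~(\ref{eq:linear}) does not require a field. By Eq.~(\ref{eq:var}), it suffices to look for a range of sizes in which the diffusion coefficient of cold, faceted islands stays nearly constant.

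\end{document}
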